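\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{maintheo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title{Boundary flows and local polyhomogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This article gives a short proof of the theorem of Biquard and Herzlich
\cite{BH} on the local polyhomogeneity of real or complex asymptotically
hyperbolic Einstein metrics. Since Fefferman and Graham \cite{FG}, expansions
in powers of a defining function $x$ and of $\log x$ have been the main link
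between such a metric and its conformal or CR structure at infinity. In the
real case with compact boundary, their existence was proved by Chru\'sciel,
Delay, Lee and Skinner \cite{CDLS}, using the regularity theory of Andersson
and Chru\'sciel \cite{AC}. Helliwell \cite{Hel} treated the local real case in
even dimensions. The general statement, from \cite{BH}, is as follows (see
Theorem \ref{th:precise} and Corollary \ref{cor} for the precise form).

\begin{maintheo}\label{th:main}
Let $g$ be an Einstein metric on a half-ball, asymptotically real hyperbolic
of dimension $n\geq3$ or asymptotically complex hyperbolic of dimension
$n=2m\geq4$, with smooth structure at infinity. Near any point at infinity,
and after a diffeomorphism fixing the boundary at infinity, $g$ has a
polyhomogeneous expansion.
\end{maintheo}

As in \cite{BH}, we assume only that $g$ approaches its leading term in
$C^{1,\alpha}$ at some positive rate, and the CR structure need not be
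integrable.

The difficulty is to show that the \emph{transverse} derivatives, those taken
along the boundary, decay as fast as the solution itself: interior estimates
lose a power of $x$ for each of them. In \cite{BH} this is done with spaces
with two weights, built in the complex case on the geometry of bisectors, the
approximate solutions of \cite{FG,Ses}, and a double induction on commutators.

None of these is needed here. We cut off the gauged solution to get a small
tensor $u$ on the whole hyperbolic space, whose error $F(u)$ vanishes on a
half-ball. If $\psi_a$ is a family of diffeomorphisms \emph{supported in that
half-ball}, then
\[
F(u)\circ\psi_a=F(u).
\]
This is an equation for $u\circ\psi_a$ whose right side does not depend on
$a$. Its coefficients depend smoothly on $a$, provided that in the complex case
$\psi_a$ comes from contact flows. The implicit function theorem then shows
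that $u\circ\psi_a$ is smooth in $a$. This bounds all transverse derivatives
at once, with one weight as small as we like. The expansion follows by
integrating ordinary differential equations.

Obtaining regularity from smooth dependence on a parameter is Angenent's trick
\cite{Ang}. It was localized by Escher, Pr\"uss and Simonett \cite{EPS}, and is
used for degenerate elliptic systems in, for instance, \cite{FK}. The
rescaling and gluing to the model are taken from \cite{BH}, the harmonic gauge
from \cite{GL,CDLS}, and the final integration is classical \cite{LM,AC}. Our
contribution is the observation that the trick, applied with contact flows,
disposes of the localization and of the transverse derivatives together. Apart
from textbook facts, the only result we quote is the invertibility of two
linear operators on the symmetric space itself (Theorem \ref{th:iso}), which is
also an input of \cite{BH}. We do not revisit the application to unique
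continuation given there.

Sections 1 to 3 describe the model, the function spaces and the metrics.
Section 4 fixes the gauge, Section 5 contains the argument above, and Section 6
ends the proof. Section 7 only translates the result into the normalization and
coordinates of \cite{BH}.

\section{A model of hyperbolic space}

In the real case, let $Y=\R^{n-1}$, with dilations $h_ty=ty$. In the complex
case, let $Y$ be the Heisenberg group, with coordinates
$y=(y_1,z)\in\R\times\mathbb C^{m-1}$, left invariant contact form
$\eta=dy_1+\frac12\operatorname{Im}\sum\bar z_j\,dz_j$, and dilations
$h_ty=(ty_1,\sqrt t\,z)$. Let $d_i\in\{1,\frac12\}$ be the degree of $y_i$
under $h_t$. Let $X_i$ and $K_i$ be the left and right invariant fields equal
to $\partial_{y_i}$ at the origin. In the complex case, the $X_i$ with
$d_i=\frac12$ span $\ker\eta$.

Hyperbolic space is the group $H=(0,\infty)\times Y$, with product
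$(x,y)(x',y')=(xx',y\cdot h_xy')$ and unit $o=(1,0)$. Its metric $g_h$ is the
one for which the left invariant frame
\[
e_0=D=x\partial_x,\qquad e_i=x^{d_i}X_i\quad(1\leq i\leq n-1)
\]
is orthonormal. We also write $h_t$ for left multiplication by $(t,0)$. Put
\[
(\kappa,\cH,c)=
\begin{cases}
(1,\;n-1,\;n-1)&\text{in the real case,}\\
(\frac12,\;m,\;\frac{m+1}2)&\text{in the complex case,}
\end{cases}
\]
so that $\cH=\sum d_i$ and $\Ric(g_h)=-cg_h$.

We give $\bar H=[0,\infty)\times Y$ the smooth structure with coordinates
$(\rho,y)$, where $\rho=x^\kappa$. The $e_i$ are smooth on $\bar H$ and vanish
on $\{\rho=0\}$. The half-balls are $\hat B_R=\{p\in\bar H:\|p\|<R\}$ and
$B_R=\hat B_R\cap H$, where $\|p\|^2$ is $x^2+|y|^2$ in the real case and
$(x+\frac14|z|^2)^2+y_1^2$ in the complex case. A half-ball $N=B_R$ has a
boundary at infinity $\partial_\infty N=\hat B_R\setminus B_R$ and an inner
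boundary $\partial N=\{p\in H:\|p\|=R\}$.

\emph{Tensors are always identified with their components in the frame
$(e_i)$.} Thus $Vu$ and $u\circ\psi$ are computed componentwise, whereas
$\psi^*$ is the usual pull-back. We write $j^ku$ for the list of all
$e_{i_1}\cdots e_{i_l}u$ with $0\leq l\leq k$.

\section{Analysis on the model}

Let $r$ be the distance to $o$. The function $x\cosh r$ is smooth and positive
on $\bar H$. For $0<\alpha<1$ and $\delta\geq0$, the space
$C^{k,\alpha}_\delta$ is defined by the norm
\[
\|j^k((\cosh r)^\delta u)\|_{C^\alpha},\qquad
\|f\|_{C^\alpha}=\sup|f|+\sup_{p\neq q}\frac{|f(p)-f(q)|}{d(p,q)^\alpha}.
\]
We write $C^{k,\alpha}$ when $\delta=0$. On a half-ball,
$C^{k,\alpha}_\delta=x^\delta C^{k,\alpha}$.

\begin{theo}[\cite{Biq,Lee}]\label{th:iso}
On $(H,g_h)$, the operator $\nabla^*\nabla+c$ on vector fields and the operator
$L=\nabla^*\nabla-2\mathring R$ on symmetric $2$-tensors are isomorphisms
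$C^{2,\alpha}_\delta\to C^{0,\alpha}_\delta$ for $0<\delta<\cH$.
\end{theo}

See \cite[Proposition I.3.5 and Lemme I.4.3]{Biq}, reviewed in
\cite[\S1.2]{Mat}, and in the real case
\cite[Theorem C, Propositions D and E]{Lee}. The $L^2$ kernels vanish because
the curvature is negative and $n\geq3$.

By Koszul's formula, $\nabla_{e_0}=D$ and, for $i\geq1$,
$\nabla_{e_i}=e_i+\Gamma_i$ with $\Gamma_i$ constant and skew-symmetric, and
$\nabla_{e_i}e_i=d_ie_0$. So on tensors depending only on $x$, the operator $L$
reduces to the \emph{indicial operator}
\[
-D^2+\cH D+A,\qquad A=-\sum\Gamma_i^2-2\mathring R .
\]
The matrix $A$ is symmetric. Each eigenvalue $\lambda$ gives two
\emph{critical weights}
$\mu_\pm(\lambda)=\frac\cH2\pm\sqrt{\frac{\cH^2}4+\lambda}$, and
\begin{equation}\label{eq:roots}
\mu_-(\lambda)\leq0,\qquad\mu_+(\lambda)\geq\cH .
\end{equation}
Indeed, if $\lambda<0$, there is a constant $v\neq0$ with $L(x^\tau v)=0$ and
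$0<\operatorname{Re}\tau<\cH$. For $\chi\in C_c^\infty(\bar H)$ equal to $1$
near the origin, $L(\chi x^\tau v)$ then has weight
$\operatorname{Re}\tau+\kappa$. By Theorem \ref{th:iso}, $\chi x^\tau v$ has a
weight greater than $\operatorname{Re}\tau$, which is false.

Let $\Lambda$ be the set of nonempty finite sums of $\kappa$ and the
$\mu_+(\lambda)$, repetitions allowed. It is locally finite, and
$\Lambda\cup\{0\}$ is the monoid of exponents of \cite{BH}.

Consider now a smooth function $f(a,p,\zeta)$, where $p\in H$ and $a,\zeta$
range over Euclidean balls centred at $0$. Call it \emph{uniform} if it is
bounded, as are all its iterated derivatives along $\partial_a$, $e_i$ and
$\partial_\zeta$.

\begin{lemm}\label{lem:comp}
If $f$ is uniform, the map
$(a,\zeta)\mapsto f(a,\cdot,\zeta(\cdot))-f(a,\cdot,0)$, defined for
$\zeta\in C^{k,\alpha}_\delta$ with $\sup|\zeta|$ less than the radius of the
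ball, is smooth with values in $C^{k,\alpha}_\delta$. Its derivatives are
bounded on bounded sets.
\end{lemm}

\begin{proof}
For $\delta=0$ this follows from the chain rule and Taylor's formula, since
$C^{k,\alpha}$ is an algebra. In general write
$f(a,p,\zeta)-f(a,p,0)=f_1(a,p,\zeta)\zeta$ with $f_1$ uniform, and use
$C^{k,\alpha}_\delta\subset C^{k,\alpha}$ and
$C^{k,\alpha}\cdot C^{k,\alpha}_\delta\subset C^{k,\alpha}_\delta$.
\end{proof}

\section{Asymptotically hyperbolic metrics}

Let $M$ be a half-ball. In the real case, let $\gamma$ be a smooth metric on
$\partial_\infty M$. In the complex case, let $\eta$ be a smooth contact form
and $\gamma=d\eta(\cdot,J\cdot)$ a metric on $\ker\eta$, where $J$ is a smooth
almost complex structure; we extend $\gamma$ by zero on the Reeb field. Set
\[
g_0=\frac{dx^2+\gamma}{x^2},\qquad\text{respectively}\qquad
g_0=\frac{dx^2+\eta^2}{x^2}+\frac\gamma x .
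\]
From now on $g$ is a metric on $M$ such that, for some $\varepsilon>0$,
\begin{equation}\label{eq:hyp}
g-g_0\in x^\varepsilon C^{1,\alpha},\qquad\Ric(g)=-cg .
\end{equation}
If $g$ is not smooth, the equation is meant in the sense of distributions. By
approximation, it is still invariant under $C^2$ diffeomorphisms.

We work near a given point at infinity, taken as the origin, and shrink $M$
freely. By Darboux's theorem we may assume that $\eta$ is the form of
Section 1. The components of $g_0$ then form a smooth matrix $G(y)$,
independent of $x$.

\begin{lemm}\label{lem:frozen}
For each $y_0$, the metric with constant components $G(y_0)$ is the pull-back
of $g_h$ by a group automorphism $(x,y)\mapsto(x,Py)$ of $H$.
\end{lemm}

\begin{proof}
In the real case, let $P$ send a $\gamma(y_0)$-orthonormal basis to the
standard one. In the complex case, do the same in the variable $z$ with a
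unitary basis, and fix $y_1$. This map is symplectic in $z$, hence an
automorphism of $Y$, and it commutes with dilations.
\end{proof}

In particular we may assume $G(0)=I$. Fix $\delta$ with
\[
0<\delta<\min(\varepsilon,\kappa),
\]
such that no positive integer multiple of $\delta$ is a critical weight. Choose
$\chi\in C_c^\infty(\hat B_5)$ equal to $1$ on $\hat B_4$. For small $t>0$,
define on all of $H$
\[
b=g_h+\chi\,(h_t^*g_0-g_h),\qquad\omega_t=\chi\,h_t^*(g-g_0).
\]
On $B_4$ we have $b=h_t^*g_0$ and $b+\omega_t=h_t^*g$. Since $h_t$ preserves
the frame, $\omega_t=O(t^\varepsilon)$ in $C^{1,\alpha}_\delta$, and
$b=I+\chi\,(G(h_ty)-I)$. Thus, if we put $\sigma=t^\kappa$, the matrix $b$
extends to a smooth function of
$(\sigma,p)\in(-\sigma_0,\sigma_0)\times\bar H$. It equals $I$ when $\sigma=0$
and when $p\notin\hat B_5$.

\section{Local gauge}

For a small symmetric tensor $v$, put $\tilde g=b+v$ and
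$W=\operatorname{tr}_{\tilde g}(\nabla^{\tilde g}-\nabla^b)$. The
Einstein--DeTurck operator is
\begin{equation}\label{eq:F}
F(v)=2(\Ric(\tilde g)+c\tilde g)-\mathcal L_W\tilde g
=-\tilde g^{ij}e_ie_jv+Q(j^2b,j^1v).
\end{equation}
The second expression is DeTurck's standard computation. The function $Q$ is
smooth, and does not depend on the point because the brackets of the frame are
constant. When $b=g_h$, we have $F(0)=0$ and $dF_0=L$ (see \cite{GL}).

\begin{lemm}\label{lem:ind}
The tensor $F(0)$ is smooth on $\bar H$ and vanishes on $\partial_\infty B_4$.
The operator $dF_0$, with coefficients frozen at
$(0,y)\in\partial_\infty B_4$, acts on tensors depending only on $x$ as
\[
\cI=-D^2+\cH D+A(y),
\]
where $A(y)$ is smooth in $y$ and conjugate to $A$.
\end{lemm}

\begin{proof}
Smoothness is clear from \eqref{eq:F}. As the $e_i$ vanish at infinity,
$j^2b(0,y)$ is the jet of the metric with constant components $G(h_ty)$. By
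Lemma \ref{lem:frozen}, this metric is isometric to $g_h$ by a map which
preserves $x$ and acts on the frame by a constant matrix. The claims follow
from the naturality of $F$ in the pair $(b,\tilde g)$.
\end{proof}

\begin{prop}\label{prop:gauge}
For small $t$ there are a $C^{2,\alpha}$ diffeomorphism $\Phi$ of $H$,
extending continuously by the identity to $\{x=0\}$, and a tensor
$u\in C^{2,\alpha}_\delta$ on $H$, such that
\[
\Phi^*h_t^*g=b+u\quad\text{and}\quad F(u)=0\qquad\text{on }B_1 .
\]
Moreover $u\to0$ in $C^{2,\alpha}_\delta$ as $t\to0$.
\end{prop}

\begin{proof}
For a vector field $\xi$, let $\Psi_\xi(p)=\exp_p\xi(p)=p\cdot\exp_o\xi(p)$,
with the exponential of $g_h$. By left invariance, the matrix $S$ of
$d\Psi_\xi$ is a smooth function of $j^1\xi$ alone, equal to $I$ at $0$. The
tension field of $\Psi_\xi:(H,b+\omega)\to(H,b)$ has components
\[
T^l=(b+\omega)^{ij}\Big(e_iS_j^l-\Gamma(b+\omega)_{ij}^kS_k^l
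+(\Gamma(b)^l_{kk'}\circ\Psi_\xi)\,S_i^kS_j^{k'}\Big),
\]
where $\Gamma(\cdot)$ denotes the connection coefficients in the frame. This is
a uniform function of $\sigma$, $p$ and $\zeta=(j^1\omega,j^2\xi)$ near
$\sigma=0$, $\zeta=0$, and it vanishes when $\zeta=0$. By Lemma
\ref{lem:comp}, $T$ is a smooth map from a neighbourhood of $0$ in
$\R\times C^{1,\alpha}_\delta\times C^{2,\alpha}_\delta$ to
$C^{0,\alpha}_\delta$. Its derivative in $\xi$ at $0$ is the Jacobi operator
$-(\nabla^*\nabla+c)$. Theorem \ref{th:iso} and the implicit function theorem
give a solution $\xi$ of $T(t^\kappa,\omega_t,\xi)=0$, tending to $0$ in
$C^{2,\alpha}_\delta$ with $t$.

For small $t$, the map $\Psi_\xi$ is a local diffeomorphism which moves points
by a small bounded distance. It is therefore proper, hence a covering, hence a
diffeomorphism. Its inverse $\Phi$ also has bounded displacement, so it extends
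by the identity at infinity. Put $u'=\Phi^*(b+\omega_t)-b$. Then
\[
u'\circ\Psi_\xi=(S^{-1})^{\mathsf T}(b+\omega_t)S^{-1}-b\circ\Psi_\xi
\]
tends to $0$ in $C^{1,\alpha}_\delta$, by Lemma \ref{lem:comp}. So does $u'$,
because $\Phi$ has bounded displacement and $d\Phi=S^{-1}\circ\Phi$ is bounded
in $C^{0,\alpha}$.

The identity $(H,b+u')\to(H,b)$ is harmonic, which means $W=0$. For small $t$
we have $\Phi(B_3)\subset B_4$, so $b+u'$ is Einstein on $B_3$. There, in the
weak sense,
\[
(b+u')^{ij}e_ie_ju'=\big(Q(j^2b,j^1u')-Q(j^2b,0)\big)+F(0).
\]
The right side tends to $0$ in $C^{0,\alpha}_\delta(B_3)$. For the first term
this is Lemma \ref{lem:comp}. The second vanishes for $\sigma=0$ and for
$\rho=0$, so on $\hat B_4$ it is $\sigma\rho$ times a smooth function. Interior
Schauder regularity for scalar equations, applied on hyperbolic balls of a
fixed small radius, gives $u'\to0$ in $C^{2,\alpha}_\delta(B_2)$. Take
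$u=\chi'u'$, where $\chi'\in C^\infty_c(\hat B_2)$ equals $1$ on $\hat B_1$.
\end{proof}

We now fix $t$. Write $\|\cdot\|$ for the norm of $C^{2,\alpha}_\delta$ and for
operator norms. By Lemma \ref{lem:comp}, $F(v)-F(0)\in C^{0,\alpha}_\delta$ is
a smooth function of $(\sigma,v)$ near $(0,0)$. So there is $R_0>0$ such that,
for $t$ small enough,
\begin{equation}\label{eq:small}
\|u\|<\frac{R_0}2,\qquad
\|dF_v-L\|\leq\frac1{4\|L^{-1}\|}\quad\text{whenever }\|v\|\leq R_0 .
\end{equation}

\section{Transverse derivatives}

\begin{defi}
A smooth vector field $V$ on $\bar H$ is \emph{admissible} if it has compact
support in $\hat B_1$, is tangent to $\{\rho=0\}$, and satisfies
$[V,e_i]=\sum_jc_i^je_j$ with $c_i^j\in C^\infty(\bar H)$.
\end{defi}

\begin{lemm}\label{lem:fields}
Each of the fields $D,K_1,\dots,K_{n-1}$ agrees near the origin of $\bar H$
with an admissible field.
\end{lemm}

\begin{proof}
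For $D$, multiply by a cut-off function. For $K_j$, choose a field $K$ on $Y$
with small compact support, equal to $K_j$ near $0$. In the complex case we
take $K$ to be a contact field. This is possible because $K_j$ preserves
$\eta$, so we can cut off its contact Hamiltonian $\eta(K_j)$. Let
$V=\theta(x)K$, where $\theta$ has small support and equals $1$ near $0$. Then
$[V,e_0]=-x\theta'K$ has compact support in $H$, and for $i\geq1$,
\[
[V,e_i]=\theta\,x^{d_i}[K,X_i].
\]
If $d_i=1$, this is a smooth combination of the $xX_l=x^{1-d_l}e_l$. If
$d_i=\frac12$, then $[K,X_i]\in\ker\eta$, and we get a smooth combination of
the $e_l$ with $d_l=\frac12$.
\end{proof}

\begin{prop}\label{prop:key}
If $V_1,\dots,V_l$ are admissible, then
$V_l\cdots V_1u\in C^{2,\alpha}_\delta$.
\end{prop}

\begin{proof}
For small $a\in\R^l$, let $\psi_a=\exp(a_1V_1)\circ\dots\circ\exp(a_lV_l)$.
This diffeomorphism of $\bar H$ preserves $\hat B_1$ and is the identity
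outside it. Along the flow $\psi_s$ of one admissible field,
\[
\frac d{ds}\psi_s^*e_i=\sum_j(c_i^j\circ\psi_s)\,\psi_s^*e_j .
\]
Solving this linear system and composing, we find
$\psi_a^*e_i=\sum_jm_i^j(a,\cdot)e_j$, where the matrix $(m_i^j)$ is smooth in
$(a,p)$ for $p\in\bar H$, and is the identity if $a=0$ or $p\notin\hat B_1$.
The ratio $(\rho\circ\psi_a)/\rho$ is likewise smooth, positive, and equal to
$1$ if $a=0$ or $p\notin\hat B_1$; hence so is $\cosh(r\circ\psi_a)/\cosh r$.
Thus $\psi_a$ changes the frame, the distances and the weight by factors
$1+O(|a|)$, and for small $a$
\begin{equation}\label{eq:ball}
\|u\circ\psi_a\|\leq(1+O(|a|))\,\|u\|<R_0 .
\end{equation}

For $\|v\|<R_0$ define
\[
\cG(a,v)=F(v\circ\psi_a^{-1})\circ\psi_a-F(u).
\]
The first term is obtained from \eqref{eq:F} by replacing $j^2b$ with
$(j^2b)\circ\psi_a$ and differentiating $v$ along $\psi_a^*e_i$ in place of
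$e_i$. It is therefore a uniform function of $(a,p,j^2v)$. By Lemma
\ref{lem:comp}, $\cG(a,v)-\cG(a,0)$ is smooth with values in
$C^{0,\alpha}_\delta$. Next,
\[
\cG(a,0)=\big(F(0)\circ\psi_a-F(0)\big)+\big(F(0)-F(u)\big).
\]
The second bracket is a fixed element of $C^{0,\alpha}_\delta$. The first is
smooth in $(a,p)$ up to $\{\rho=0\}$ and supported in $\hat B_1$. It vanishes
at $\rho=0$ by Lemma \ref{lem:ind}, so it is $\rho$ times a smooth function.
Since $\delta<\kappa$, we conclude that $\cG$ is a smooth map into
$C^{0,\alpha}_\delta$.

The second derivatives of $\cG$ are bounded, so \eqref{eq:small} gives
$\|\partial_v\cG-L\|\leq1/(2\|L^{-1}\|)$ on the whole ball $\|v\|<R_0$, for
small $a$. Hence $\partial_v\cG$ is invertible and $\cG(a,\cdot)$ is injective
on this ball. As $\cG(0,u)=0$, the implicit function theorem gives a smooth
family $v(a)$ of zeros in the ball.

Now $F(u)$ vanishes on $B_1$ and $\psi_a$ is the identity elsewhere, so
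\[
\cG(a,u\circ\psi_a)=F(u)\circ\psi_a-F(u)=0 .
\]
By \eqref{eq:ball} and injectivity, $u\circ\psi_a=v(a)$. (Continuity of
$u\circ\psi_a$ in $a$ was not assumed.) Therefore
\[
V_l\cdots V_1u=\partial_{a_l}\cdots\partial_{a_1}v(0)\in C^{2,\alpha}_\delta .
\qedhere
\]
\end{proof}

Choose $\Omega=(0,x_0]\times\{|y|\leq x_0\}$ so small that the admissible
fields of Lemma \ref{lem:fields} equal $D,K_1,\dots,K_{n-1}$ near its closure.
Let $\cO_\mu$ be the space of smooth $f$ on $\Omega$ such that
\[
D^k\partial_y^\beta f=O(x^\mu)\qquad\text{for all }k,\beta .
\]
The $K_j$ form a frame on $Y$. So Proposition \ref{prop:key} shows that $u$ is
smooth on $\Omega$ and that
\begin{equation}\label{eq:conormal}
u\in\cO_\delta .
\end{equation}

\section{Polyhomogeneous expansion}

Let $\cP$ be the space of finite sums of terms $f(y)x^\tau(\log x)^j$ on
$\Omega$, with $f$ smooth, $\tau\in\Lambda$ and $j\in\mathbb N$. It is stable
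under products, $D$ and $\partial_y$, and it is contained in $\cO_\delta$.
Also $\cO_\mu\cO_{\mu'}\subset\cO_{\mu+\mu'}$.

\begin{lemm}\label{lem:ode}
Let $\tau$ be a critical weight, and let $\mu>0$ with $\mu\neq\tau$. If
$v\in\cO_\delta$ and $(D-\tau)v\in\cP+\cO_\mu$, then $v\in\cP+\cO_\mu$.
\end{lemm}

\begin{proof}
The operator $D-\tau$ maps each space $x^{\tau'}\R[\log x]$ onto itself, hence
$\cP$ onto itself. It also maps $\cO_\mu$ onto itself, with right inverse
\[
w\longmapsto x^\tau\int_{x_*}^xs^{-\tau-1}w(s,y)\,ds,\qquad
x_*=\begin{cases}0&\text{if }\mu>\tau,\\x_0&\text{if }\mu<\tau.\end{cases}
\]
So $v=v'+f(y)x^\tau$ with $v'\in\cP+\cO_\mu$. Setting $x=x_0$ shows that $f$ is
smooth. By \eqref{eq:roots}, either $\tau\in\Lambda$ and $fx^\tau\in\cP$, or
$\tau\leq0$. In the latter case $f=0$, since $v$ and $v'$ tend to $0$ with $x$.
\end{proof}

We can now prove the precise form of Theorem \ref{th:main}.

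\begin{theo}\label{th:precise}
Let $g$ satisfy \eqref{eq:hyp}. There are a half-ball $N\subset M$ and a
$C^{2,\alpha}$ diffeomorphism $\Phi$ from $N$ onto an open subset of $M$,
extending continuously by the identity to $\partial_\infty N$, such that
$\Phi^*g$ is smooth and, for all $\mu,k,\beta$, uniformly on $N$,
\begin{equation}\label{eq:exp}
(x\partial_x)^k\partial_y^\beta\Big(\Phi^*g-g_0-
\sum_{\tau\in\Lambda,\ \tau\leq\mu}\ \sum_{j\leq j_\tau}
u_{\tau,j}(y)\,x^\tau(\log x)^j\Big)=O(x^\mu).
\end{equation}
The $u_{\tau,j}$ do not depend on $\mu$ and are smooth on the closure of
$\partial_\infty N$. The terms with $\tau<\cH$ have $\tau\in\kappa\mathbb N$,
contain no logarithm, and are determined by finite jets of $\gamma$.
\end{theo}

\begin{proof}
Let $\mathcal Jv$ be the list of the $D^k\partial_y^\beta v$ with
$k+|\beta|\leq2$. Apart from $v$, $Dv$ and $D^2v$, each entry of $j^2v$ is
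$\rho$ times a linear combination of entries of $\mathcal Jv$, with
coefficients smooth on $\bar H$. By Lemma \ref{lem:ind}, the equation $F(u)=0$
on $\Omega$ therefore reads
\begin{equation}\label{eq:ode}
\cI u=E(\rho,y,\mathcal Ju),\qquad
E(0,y,0)=0,\quad\partial_\zeta E(0,y,0)=0,
\end{equation}
with $E(\rho,y,\zeta)$ smooth. After a cut-off away from $0$ and the values of
$\mathcal Ju$, we may assume that $E$ is defined for all $\zeta$.

We show by induction that $u\in\cP+\cO_{k\delta}$ for every $k\geq1$. The case
$k=1$ is \eqref{eq:conormal}. Suppose that $u=\pi+w$ with $\pi\in\cP$ and
$w\in\cO_{k\delta}$. Then
\[
\cI u=E(\rho,y,\mathcal J\pi)+
\Big(\int_0^1\partial_\zeta E(\rho,y,\mathcal J\pi+s\mathcal Jw)\,ds\Big)
\mathcal Jw .
\]
By Taylor's formula in $(\rho,\zeta)$, the first term lies in $\cP+\cO_\mu$ for
every $\mu$. The integral lies in $\cO_\delta$, because
$\partial_\zeta E(0,y,0)=0$ and $\rho,\mathcal J\pi,\mathcal Jw\in\cO_\delta$.
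Hence $\cI u\in\cP+\cO_{(k+1)\delta}$.

The spectral projections $\Pi_\lambda(y)$ of $A(y)$ are fixed polynomials in
$A(y)$, so they are smooth and commute with $D$. Thus
\[
(D-\mu_-(\lambda))(D-\mu_+(\lambda))\,\Pi_\lambda u=-\Pi_\lambda\cI u
\in\cP+\cO_{(k+1)\delta}.
\]
Applying Lemma \ref{lem:ode} twice and summing over $\lambda$ completes the
induction.

The coefficients of an asymptotic expansion are unique, so these finite sums
come from a single series. Take a half-ball $N'\subset\Omega$, put $N=h_t(N')$,
and replace $\Phi$ by $h_t\Phi h_t^{-1}$. This gives \eqref{eq:exp}.

Finally, the terms of exponent $\tau$ on the right of \eqref{eq:ode} involve
only terms of $u$ of smaller exponent. For $0<\tau<\cH$ the matrix
$\tau(\cH-\tau)+A(y)$ is invertible, so $\cI$ is injective on terms of exponent
$\tau$ and preserves their degree in $\log x$. The last assertion follows by
induction on $\tau$.
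\end{proof}

\section{The inner boundary}

In \cite[Th\'eor\`eme 7.4]{BH}, the diffeomorphism also fixes $\partial N$. The
expansion is written there in terms of the distance $s$ to $\partial N$ and the
projection $q\in\partial N$, with a second weight measuring decay in $q$. Both
features follow from the above. Here distances, normals and parallel transport
are those of $g_h$.

\begin{coro}\label{cor}
In Theorem \ref{th:precise} one can arrange the following.
\begin{enumerate}
\item There is a diffeomorphism of $N$ onto itself which induces the identity
on $\partial N\cup\partial_\infty N$ and equals $\Phi$ on $\{s\geq1\}$.
\item For $0<\delta_2<\kappa$ and every $\mu\geq1$,
\[
\Phi^*g-g_0=\sum_{\tau\in\Lambda,\ \tau\leq\mu}\ \sum_j
v_{\tau,j}(q)\,s^je^{-\tau s}+O\big(e^{-\mu s}x(q)^{\delta_2}\big),
\]
where the sum is finite and $v_{\tau,j}=O(x(q)^{\delta_2})$. These bounds
persist under all derivatives in $s$ and along $\partial N$. They hold in the
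frame $(e_i)$, and also in its parallel transport from $\partial N$ along the
normals.
\end{enumerate}
\end{coro}

The second weight of \cite{BH} is at most a constant times $x(q)^{-\delta_2}$,
and the approximating metrics of that paper correspond to $g_0$ plus the
partial sums. The restriction to $s\geq1$ in (1) matches the truncation
convention of \cite[\S6]{BH}. Some such restriction is needed: a diffeomorphism
fixing $\partial N$ does not change the metric induced on it, which is only
assumed $C^{1,\alpha}$.

\begin{proof}
(1) Work before undoing the dilation. Mollifying an indicator function, choose
$\theta$ equal to $1$ on $\{s\geq\frac12\}$, and to $0$ on $\{s\leq\frac14\}$
and outside the half-ball, with derivatives bounded independently of the
half-ball. If $t$ was taken small enough, the argument of Proposition
\ref{prop:gauge} shows that $\Psi_{\theta\xi}$ is a diffeomorphism of $H$. It
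is the identity outside the half-ball, and so preserves it. Since $\Phi$ moves
points by less than $\frac12$, we have $\Psi_{\theta\xi}^{-1}=\Phi$ on
$\{s\geq1\}$.

(2) The inner unit normal at $q=(x,y)$ has components $\nu=-q/\|q\|$ in the
real case. In the complex case, with $\ell=x+\frac14|z|^2$, they are
\[
\nu=-\frac1{\|q\|\sqrt\ell}
\Big(\ell\sqrt x,\ y_1\sqrt x,\ \tfrac12(\ell-iy_1)z\Big).
\]
Thus $\nu_0\leq0$, and $\nu$ has bounded derivatives along the $e_i$ (note that
$\sqrt{x/\ell}$ and $z/\sqrt\ell$ are homogeneous of degree $0$ in $(\rho,z)$).

In the ball model, the geodesic from $o$ with velocity $\nu$ is
$c_\nu(s)=\tanh(\frac s2)\nu$. By the Cayley transform, it has the form
$(e^{-s}\hat x,\hat y)$ in $H$, where $\hat x>0$ and $\hat y$ are smooth
functions of $(\nu,e^{-s})$ on $\{\nu_0\leq0\}\times[0,1]$. The point with
coordinates $(s,q)$ is $q\cdot c_{\nu(q)}(s)$, that is,
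\[
x=x(q)\,e^{-s}\hat x,\qquad y=y(q)\cdot h_{x(q)}\hat y .
\]
All derivatives of positive order of $\log x$ and $y$, in $s$ and along
$\partial N$, are therefore bounded. So the remainder in \eqref{eq:exp} is
$O(e^{-\mu s}x(q)^\mu)$ with all these derivatives. Expand each term of the sum
by Taylor's formula in $e^{-s}$. Its coefficients and remainder carry factors
$x(q)^\tau(\log x(q))^j=O(x(q)^{\delta_2})$. This proves (2) in the frame
$(e_i)$.

The $K_j$ are Killing fields, so $\langle\dot c_\nu,K_j\rangle=\nu_j$. Hence,
for $i\geq1$, $\langle\dot c_\nu,e_i\rangle$ is $e^{-\kappa s}$ times a smooth
function of $(\nu,e^{-\kappa s})$. The equation of parallel transport,
$\partial_sU=-\sum_{i\geq1}\langle\dot c_\nu,e_i\rangle\Gamma_iU$, is then
regular in the variable $e^{-\kappa s}\in[0,1]$. So $U$ is smooth in
$(\nu,e^{-\kappa s})$, and the change of frame preserves the form of the
expansion.
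\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} L. Andersson and P. T. Chru\'sciel, \emph{Solutions of the
constraint equations in general relativity satisfying ``hyperboloidal boundary
conditions''}, Dissertationes Math. \textbf{355} (1996).

\bibitem{Ang} S. B. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy.
Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem{Biq} O. Biquard, \emph{M\'etriques d'Einstein asymptotiquement
sym\'etriques}, Ast\'erisque \textbf{265} (2000).

\bibitem{BH} O. Biquard and M. Herzlich, \emph{Analyse sur un demi-espace
hyperbolique et poly-homog\'en\'eit\'e locale}, arXiv:1002.4106.

\bibitem{CDLS} P. T. Chru\'sciel, E. Delay, J. M. Lee and D. N. Skinner,
\emph{Boundary regularity of conformally compact Einstein metrics},
J. Differential Geom. \textbf{69} (2005), 111--136.

\bibitem{EPS} J. Escher, J. Pr\"uss and G. Simonett, \emph{A new approach to
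the regularity of solutions for parabolic equations}, in Evolution Equations,
Lecture Notes in Pure and Appl. Math. \textbf{234}, Dekker, 2003, 167--190.

\bibitem{FG} C. Fefferman and C. R. Graham, \emph{Conformal invariants},
Ast\'erisque, hors s\'erie (1985), 95--116.

\bibitem{FK} M. Fotouhi and H. Koch, \emph{Higher regularity of the free
boundary in a semilinear system}, arXiv:2212.13321.

\bibitem{GL} C. R. Graham and J. M. Lee, \emph{Einstein metrics with prescribed
conformal infinity on the ball}, Adv. Math. \textbf{87} (1991), 186--225.

\bibitem{Hel} D. Helliwell, \emph{Boundary regularity for conformally compact
Einstein metrics in even dimensions}, arXiv:0705.2625.

\bibitem{Lee} J. M. Lee, \emph{Fredholm operators and Einstein metrics on
conformally compact manifolds}, Mem. Amer. Math. Soc. \textbf{183} (2006),
no.~864.

\bibitem{LM} J. M. Lee and R. Melrose, \emph{Boundary behaviour of the complex
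Monge--Amp\`ere equation}, Acta Math. \textbf{148} (1982), 159--192.

\bibitem{Mat} Y. Matsumoto, \emph{Deformation of Einstein metrics and $L^2$
cohomology on strictly pseudoconvex domains}, arXiv:1603.02216.

\bibitem{Ses} N. Seshadri, \emph{Approximately Einstein ACH metrics, volume
renormalization, and an invariant for contact manifolds}, Bull. Soc. Math.
France \textbf{137} (2009), 63--91.

\end{thebibliography}
\end{document}
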